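\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Besicovitch constants and maximal inequalities]{Besicovitch constants and sharp maximal inequalities for general bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. M. Aldaz showed that the best weak type $(1,1)$ bound for the centered maximal operator, uniformly over the measures on a metric space, is the Besicovitch constant $L$ of the space. We find the best uniform weak type $(p,p)$ bound for every $1<p<\infty$ and every metric space. It is an explicit function of $p$ and $L$.

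We also solve the problem when balls are replaced by an arbitrary Borel basis, with no assumptions of symmetry, nesting or shape. The best uniform weak type $(1,1)$ bound is then a fractional version of $L$, which always lies between $L$ and $2L$. So the Besicovitch intersection property characterizes uniform boundedness for all such bases.

For centered cubes in $\R^d$ we obtain the best uniform strong type $(p,p)$ bound, for all $p$ and $d$. Finally, in spaces with totally bounded balls and $L=\infty$, we construct a single measure for which every weak type $(p,p)$ inequality fails.
\end{abstract}

\maketitle

\section{Introduction}

Covering theorems of Besicovitch type yield maximal inequalities whose constants do not depend on the measure. For the centered operator on a metric space, J. M. Aldaz found the exact geometric quantity behind this fact: by \cite[Theorem 1.2]{Al}, the supremum of the weak type $(1,1)$ norms, over all $\tau$-additive, locally finite Borel measures, equals the Besicovitch constant of the space.

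Here we extend this identity from $p=1$ to all exponents, and from centered balls to general families of sets. The second extension requires a new constant, which for balls reduces to the old one.

\begin{definition}\label{basis}
A {\em basis} on a set $X$ is a nonempty collection $\B$ of pairs $(x,B)$ with $x\in B\subset X$. We call $x$ the {\em center} of the pair. A family of pairs $(x_i,B_i)\in\B$ is {\em intersecting} if $\cap_i B_i\neq\emptyset$, and it is a {\em Besicovitch family} if $x_i\notin B_j$ whenever $i\ne j$. The {\em Besicovitch constant} $L(\B)$ is the supremum of the cardinalities of the finite intersecting Besicovitch families. When it is finite, $\B$ has the {\em Besicovitch intersection property}.

A {\em packing} is a measure $\nu=\sum_{i=1}^n m_i\delta_{x_i}$, where $m_i>0$ and the $x_i$ are the centers of an intersecting family $(x_i,B_i)\in \B$ such that $\nu(B_i)\le 1$ for all $i$. The {\em fractional Besicovitch constant} is
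$$
\Lambda(\B):=\sup\{\nu(X):\nu \mbox{ is a packing}\}.
$$
\end{definition}

The {\em centered basis} of a metric space $(X,d)$ consists of the pairs $(x,B(x,r))$ with $r>0$, and its Besicovitch constant is the number $L(X,d)$ of \cite{Al}. The maximal operator given by a basis $\B$ and a measure $\mu$ is
$$
M_\mu f(x):=\sup\left\{\frac{1}{\mu(B)}\int_B|f|\,d\mu : (x,B)\in\B,\ 0<\mu(B)<\infty\right\},
$$
with $\sup\emptyset=0$. For $1<p<\infty$, $q:=p/(p-1)$ and $1<\lambda<\infty$, let
\begin{equation}\label{W}
W_p(\lambda):=\frac{\lambda^q-1}{\big(p(\lambda^q-\lambda)\big)^{1/p}\,\big(q(\lambda-1)\big)^{1/q}},
\end{equation}
and let $W_p(1):=1$. For $1\le \lambda<\infty$, denote by $S_p(\lambda)$ the only solution $s>1$ of
\begin{equation}\label{S}
(p-1)s^p-ps^{p-1}+1=\lambda .
\end{equation}
We set $W_p(\infty)=S_p(\infty)=\infty$. For instance,
$$
W_2(\lambda)=\frac{\lambda+1}{2\sqrt\lambda}\qquad\mbox{and}\qquad S_2(\lambda)=1+\sqrt\lambda .
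$$

Our main result follows. In it, a {\em Borel} basis is one that can be parametrized in a Borel way, and a basis is {\em fine} if, for example, every point is the center of sets of arbitrarily small diameter (cf. Definition \ref{Borel}). Suprema are taken over all locally finite Borel measures in the case of centered bases, and over all $\sigma$-finite Borel measures in the case of Borel bases.

\begin{theorem}\label{main}
Let $\B$ be the centered basis of a metric space, or any Borel basis on a Polish space. Write $L=L(\B)$ and $\Lambda=\Lambda(\B)$. Then $L\le\Lambda\le 2L$, and $\Lambda=L$ for centered bases. Furthermore, for $1<p<\infty$:

1) $\sup_\mu\|M_\mu\|_{L^1\to L^{1,\infty}}=\Lambda$.

2) $\sup_\mu\|M_\mu\|_{L^p\to L^{p,\infty}}\le W_p(\Lambda)$, with equality whenever $\B$ is fine, and in particular for every centered basis.

3) $\sup_\mu\|M_\mu\|_{L^p\to L^{p}}\le S_p(\Lambda)$.

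\noindent Each of these suprema is finite if and only if $L<\infty$.
\end{theorem}

For centered balls, part 1) is Aldaz's theorem, now without the hypothesis of $\tau$-additivity (which is automatic in separable spaces). Regarding $p>1$, the proof of \cite[Theorem 2.11]{Al} and Jensen's inequality give
$$
\frac{(p-1)^{1/q}}{p}\,(L+p-1)^{1/p}\le\sup_\mu\|M_\mu\|_{L^p\to L^{p,\infty}}\le L^{1/p}.
$$
Part 2) closes this gap, and shows that no feature of the space other than $L$ plays a role. For euclidean balls in $\R^3$ and $p=2$, the bounds above are $1.80\ldots$ and $3.46\ldots$, while the exact value is $13/(4\sqrt3)=1.87\ldots$. The number $W_p(2)$ was found by A. Os\c{e}kowski as the sharp weak type constant of the {\em uncentered} operator on the line, cf. \cite{Os}.

Uniform bounds for sets other than balls go back to A. P. Morse, cf. \cite{Mo}, and M. Hochman showed that for increasing sequences of symmetric sets in a group, the Besicovitch covering property is equivalent to the ratio maximal inequality, cf. \cite{Ho}. In these works, as in \cite{Al}, sets are ordered by size and a subcover of bounded overlap is extracted. For a general basis there may be no such subcover, even if $L=1$ (cf. Remark \ref{tournament}). We use instead a weighted cover, obtained by two applications of Brouwer's fixed point theorem (cf. Theorem \ref{cover}). The passage from $L$ to $\Lambda$ is unavoidable, since $\Lambda$ can take any value in $[L,2L]$. When the measure is fixed the problem is different; for covering characterizations of weak type inequalities in that setting, see \cite{CoFe} and \cite{HaNaRa}.

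Equation (\ref{S}) has a longer history. L. Grafakos and S. Montgomery-Smith proved that $S_p(2)$ is the $L^p$ norm of the uncentered operator on the line, cf. \cite{GrMo}, and S. Cichomski and A. Os\c{e}kowski obtained $S_p(k)$ for the uncentered operator on $k$ segments with a common endpoint, cf. \cite{CiOs}. For the centered operator and general measures on $\R^d$, L. Grafakos and J. Kinnunen gave the upper bound $S_p(\beta_d)$, where $\beta_d$ comes from the Besicovitch covering theorem, cf. \cite[Corollary 3.3]{GrKi}. We deduce part 3) from a level set inequality by the method of these papers. We then show that for centered cubes it is an equality in every dimension (cf. Corollary \ref{cubes}):
$$
\sup_\mu\|M_\mu\|_{L^p\to L^p}=S_p(2^d)\qquad\mbox{on }(\R^d,\|\cdot\|_\infty).
$$
In particular, the centered and uncentered operators on $\R$ have the same uniform $L^p$ bound. For Lebesgue measure, by contrast, the centered norm has recently been shown to be $p/(p-1)=S_p(1)$, cf. \cite{Ma} and \cite{CHMNW}. We do not determine the best uniform strong type bound for euclidean balls when $d\ge2$.

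In the last section we remove uniformity from Aldaz's characterization. If balls are totally bounded, the Besicovitch intersection property already follows when each $M_\mu$ satisfies some weak type inequality, with both the exponent and the constant depending on $\mu$.

\section{Definitions and general results}

Balls are closed, so $B(x,r):=\{z\in X:d(x,z)\le r\}$. Open balls lead to the same centered operator and to the same constant $L(X,d)$, cf. \cite[Proposition 2.4 and Lemma 2.7]{Al}. A Borel measure is {\em locally finite} if it is finite on balls. Measurability of maximal functions refers to the completion of the measure. We write $s_+:=\max\{s,0\}$, and $\|M_\mu\|_{L^p\to L^{p,\infty}}$ for the least $C$ such that $t\,\mu\{M_\mu f>t\}^{1/p}\le C\|f\|_p$ for all $f$ and all $t>0$. The sets $\{M_\mu f\ge t\}$ give the same constant.

\begin{definition}\label{Borel}
A basis $\B$ on a Polish space $X$ is a {\em Borel basis} if there are a Polish space $T$ and Borel sets $P\subset R\subset T\times X$ such that
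$$
\B=\{(x,R_u):(u,x)\in P\},\qquad\mbox{where } R_u:=\{z\in X:(u,z)\in R\}.
$$
A basis is {\em fine} if for every $x\in X$ and every finite $F\subset X\setminus\{x\}$, there is a pair $(x,B)\in\B$ with $B\cap F=\emptyset$.
\end{definition}

Thus $R$ lists the sets, and $P$ specifies which of their points may serve as centers. Examples include uncentered balls, homothetic copies of a Borel subset of $\R^d$ with a marked point, and any countable collection of Borel sets with all their points as centers.

We begin by comparing the two constants. The inequality $\Lambda\le2L$ is the dual form of a theorem of Harutyunyan, Le, Newman and Thomass\'e, which says that the fractional domination number of a digraph is at most twice its independence number, cf. \cite{HLNT}. We include a short proof.

\begin{proposition}\label{compare}
Every basis satisfies $L\le\Lambda\le2L$. We have $\Lambda=L$ if $\B$ is the centered basis of a metric space, and also if $\B$ is uncentered, meaning that $(x,B)\in\B$ implies $(z,B)\in\B$ for all $z\in B$.
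\end{proposition}

\begin{proof}
Unit masses at the centers of an intersecting Besicovitch family form a packing, so $L\le\Lambda$. Now let $\nu=\sum_{i=1}^n m_i\delta_{x_i}$ be a packing, with sets $B_i$. Write $i\sim j$ if $x_j\in B_i$ or $x_i\in B_j$, and note that $i\sim i$. For every nonempty set $I$ of indices,
$$
\sum_{i\in I}m_i\sum_{j\in I,\,j\sim i}m_j\le2\sum_{i\in I}m_i\,\nu(B_i)\le2\sum_{i\in I}m_i ,
$$
so some $i\in I$ satisfies $\sum_{j\in I,\,j\sim i}m_j\le2$. Starting with $I=\{1,\dots,n\}$, select such an $i$, remove from $I$ all $j\sim i$, and repeat until nothing is left. The selected pairs form an intersecting Besicovitch family, so there are at most $L$ steps. Hence $\nu(X)\le2L$.

In the two special cases it suffices to cover $\{x_1,\dots,x_n\}$ with at most $L$ of the sets $B_i$, since then $\nu(X)\le L$. For centered balls, go through the pairs in order of non-increasing radius, keeping those whose center is not yet covered. The pairs kept form an intersecting Besicovitch family. For an uncentered basis, take a minimal subcover. Each of its sets has a point that belongs to none of the others, and with these points as centers we again have an intersecting Besicovitch family.
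\end{proof}

\begin{example}\label{circles}
Given an integer $N\ge1$ and $s\in[1,2]$, there is a Borel basis with $L=N$ and $\Lambda=sN$. Let $X$ be the disjoint union of a point $*$ and $N$ circles of length one. To each point $x$ of a circle assign the set $\{*\}\cup[x,x+1/s]$. Of two points on the same circle, one lies in the arc of the other, so $L=N$. A packing gives mass at most $1$ to every closed arc of length $1/s$, as we see by sliding the arc forward to its first atom. Averaging over all arcs, each circle has mass at most $s$, so $\Lambda\le sN$. For the reverse inequality, place on each circle $n$ equally spaced atoms of mass $(1+n/s)^{-1}$, and let $n\to\infty$.
\end{example}

All the upper bounds in Theorem \ref{main} come from the next inequality. Estimates of this form, with integer covering constants, appear in \cite{GrMo}, \cite{GrKi} and \cite{CiOs}.

\begin{theorem}\label{level}
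Let $\B$ and $\mu$ be as in Theorem \ref{main}, let $f:X\to[0,\infty)$ be a Borel function, and let $t>0$. Then $E:=\{M_\mu f>t\}$ is measurable, and if $\Lambda<\infty$,
\begin{equation}\label{key}
\int_{E}(t-f)_+\,d\mu\le\Lambda\int_X(f-t)_+\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
Set $d\alpha:=(t-f)_+\,d\mu$ and $d\beta:=(f-t)_+\,d\mu$. Call $(x,B)\in\B$ {\em heavy} if $\mu(B)<\infty$ and $\alpha(B)<\beta(B)$. This happens precisely when $0<\mu(B)<\infty$ and the average of $f$ over $B$ exceeds $t$. So $E$ is the set of centers of heavy pairs, and (\ref{key}) reads $\alpha(E)\le\Lambda\,\beta(X)$. With this notation, the result is proved in Lemma \ref{sampling} for Borel bases, and in Lemma \ref{centered} for centered bases.
\end{proof}

The following lemma is known. It is a case of the solvability of linear complementarity problems, cf. \cite[Chapter 3]{CoPaSt}, and a finite form of Kishi's existence theorem for nonsymmetric kernels, cf. \cite{Ki}.

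\begin{lemma}\label{brouwer}
Let $(a_{ij})$ be an $n\times n$ matrix with $a_{ij}\ge0$ and $a_{ii}=1$. Then there exists $w\in[0,1]^n$ such that $\sum_i w_ia_{ij}\ge1$ for every $j$, with equality whenever $w_j>0$.
\end{lemma}

\begin{proof}
Take a fixed point of the continuous map $\Phi:[0,1]^n\to[0,1]^n$ given by $\Phi(w)_j:=\big(1-\sum_{i\ne j}w_ia_{ij}\big)_+$.
\end{proof}

We apply the lemma once to an incidence matrix and once to the transpose of a submatrix. Playing a kernel against its adjoint is an idea from potential theory, cf. \cite{Ki}; for weak type bounds derived from maximum principles, see also \cite{QuVe}.

\begin{theorem}\label{cover}
Let $\B$ be any basis, and let $(x_1,B_1),\dots,(x_n,B_n)\in\B$, with repetitions allowed. Then there are weights $w_i\in[0,1]$ such that everywhere on $X$,
$$
\one_{\{x_1,\dots,x_n\}}\le\sum_{i=1}^nw_i\one_{B_i}\le\Lambda(\B).
$$
\end{theorem}

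\begin{proof}
Lemma \ref{brouwer}, with $a_{ij}=\one_{B_i}(x_j)$, yields $h:=\sum_iw_i\one_{B_i}$ such that $h(x_j)\ge1$ for all $j$, and $h(x_j)=1$ when $w_j>0$. Fix $y\in X$ with $h(y)>0$, and let
$$
I:=\{i:w_i>0\mbox{ and }y\in B_i\}.
$$
Next apply the lemma to the transpose of $(a_{ij})_{i,j\in I}$. We obtain a measure $\nu=\sum_{j\in I}m_j\delta_{x_j}$ such that $\nu(B_i)\ge1$ for all $i\in I$, and $\nu(B_i)=1$ when $m_i>0$. All these sets contain $y$, so the pairs with $m_i>0$ make $\nu$ a packing. Since $h(x_j)=1$ for every $j\in I$,
$$
h(y)=\sum_{i\in I}w_i\le\sum_{i\in I}w_i\,\nu(B_i)\le\int h\,d\nu=\nu(X)\le\Lambda(\B).
$$
\end{proof}

\begin{remark}\label{tournament}
The weights cannot be taken in $\{0,1\}$, even at the cost of a larger constant. Let $X$ be the disjoint union of a point $*$ and one copy of each finite tournament. Assign to a vertex $x$ the set formed by $*$, $x$ and the vertices beaten by $x$. Then $L=1$, so $\Lambda\le2$. However, by a theorem of Erd\H{o}s, cf. \cite{Er}, for each $k$ there is a finite tournament in which any $k$ vertices are all beaten by some other vertex. Covering it takes more than $k$ of our sets, and they all contain $*$.
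\end{remark}

The discretization of measures in \cite{Al} relies on slightly enlarging balls, which makes no sense for a general basis. We use random sampling in its place.

\begin{lemma}\label{sampling}
Theorem \ref{level} holds for Borel bases.
\end{lemma}

\begin{proof}
By Tonelli's theorem, $\mu(R_u)$, $\alpha(R_u)$ and $\beta(R_u)$ are Borel functions of $u$. Hence $H:=\{(u,x)\in P:(x,R_u)\mbox{ is heavy}\}$ is Borel, and its projection $E$ is analytic. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, there is a map $u:E\to T$ with $(u(x),x)\in H$, which is measurable for the $\sigma$-algebra generated by the analytic sets. Analytic sets are $\mu$-measurable, cf. \cite[Theorem 21.10]{Ke}. So $E$ is measurable, and $u$ is Borel on some Borel set $E_0\subset E$ with $\mu(E\setminus E_0)=0$. Writing $B_x:=R_{u(x)}$, the set $\{(x,z)\in E_0\times X:z\in B_x\}$ is Borel.

Suppose that $\Lambda$ and $\beta(X)$ are finite. As $\alpha$ is $\sigma$-finite, it is enough to show that $\alpha(A)\le\Lambda\beta(X)$ for every Borel set $A\subset E_0$ with $0<\alpha(A)<\infty$. Let $\xi_1,\xi_2,\dots$ be independent random points of $A$, with law $\alpha(A\cap\cdot)/\alpha(A)$, and set
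$$
\alpha_n:=\frac{\alpha(A)}{n}\sum_{i=1}^n\delta_{\xi_i},\qquad
G_n:=\{i\le n:\alpha_n(B_{\xi_i})\le\beta(B_{\xi_i})\}.
$$
For each outcome with $G_n\ne\emptyset$, apply Theorem \ref{cover} to the pairs $(\xi_i,B_{\xi_i})$, $i\in G_n$. The resulting weights satisfy
$$
\frac{\alpha(A)}{n}\,\#G_n\le\sum_{i\in G_n}w_i\,\alpha_n(B_{\xi_i})\le\sum_{i\in G_n}w_i\,\beta(B_{\xi_i})\le\Lambda\,\beta(X).
$$
The inequality between the outer terms holds for all outcomes and does not involve the weights. Taking expectations and using symmetry,
$$
\alpha(A)\,\mathbb{P}(1\in G_n)\le\Lambda\,\beta(X).
$$
For each fixed value $x$ of $\xi_1$, the law of large numbers shows that almost surely $\alpha_n(B_x)\to\alpha(A\cap B_x)$. This limit is strictly less than $\beta(B_x)$, because $(x,B_x)$ is heavy. By Fubini's theorem and dominated convergence, $\mathbb{P}(1\in G_n)\to1$.
\end{proof}

For centered balls one can argue directly, without separability or $\tau$-additivity. The point is that the selected family is automatically countable.

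\begin{lemma}\label{centered}
Theorem \ref{level} holds for centered bases.
\end{lemma}

\begin{proof}
Let $(x,B(x,r))$ be heavy. Since $\alpha$ is locally finite and balls are closed, there is a rational $s>r$ with $\alpha(B(x,2s-r))<\beta(B(x,r))$. If $d(x,z)\le s-r$, then
$$
B(x,r)\subset B(z,s)\subset B(x,2s-r),
$$
so $(z,B(z,s))$ is heavy. Thus $E$ is open, and rational radii suffice.

Suppose that $\Lambda=L$ and $\beta(X)$ are finite. Enumerate the positive rationals, and let $r_1>\dots>r_n$ be the first $n$ of them, rearranged. By Zorn's lemma, choose a maximal Besicovitch family of heavy pairs of radius $r_1$. Enlarge it maximally with heavy pairs of radius $r_2$, keeping it a Besicovitch family, and continue down to $r_n$. Let $U_n$ be the union of the chosen balls. If $(x,B(x,r_k))$ were heavy and $x\notin U_n$, then $B(x,r_k)$ would contain no center chosen in the first $k$ steps, against maximality at step $k$. Hence $E\subset\liminf_nU_n$.

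No point belongs to more than $L$ chosen balls, so the sum of $\beta(B)$ over finitely many of them is at most $L\beta(X)$. Each term is positive, so the family is countable, and
$$
\alpha(U_n)\le\sum\alpha(B)\le\sum\beta(B)\le L\,\beta(X).
$$
Now apply Fatou's lemma.
\end{proof}

To pass from (\ref{key}) to the weak type $(p,p)$ we use a pointwise inequality, in the spirit of \cite{Os}. Its cases of equality will also provide the extremal examples.

\begin{lemma}\label{tangent}
Let $1<p,\lambda<\infty$ and $\kappa:=W_p(\lambda)^{-p}$. There exist $0<b<1<a$ and $\eta>0$ such that for all $s\ge0$,
\begin{equation}\label{pointwise}
s^p+\eta(1-s)_+\ge\kappa+\eta\lambda(s-1)_+,
\end{equation}
with equality at $s=a$ and $s=b$. Also, $W_p:[1,\infty]\to(0,\infty]$ is continuous.
\end{lemma}

\begin{proof}
Set
$$
b:=\frac{q(\lambda-1)}{\lambda^q-1},\qquad a:=\lambda^{q-1}b,\qquad\eta:=pb^{p-1}.
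$$
By the mean value theorem $b=\zeta^{1-q}$ for some $\zeta\in(1,\lambda)$, so $b<1<a$. Since $a^{p-1}=\lambda b^{p-1}$, the tangent lines to $s^p$ at $b$ and at $a$ have slopes $\eta$ and $\eta\lambda$. Their values at $s=1$ are $\eta(1-b/q)$ and $\eta\lambda(1-a/q)$, and both of these equal
$$
pb^{p-1}\,\frac{\lambda^q-\lambda}{\lambda^q-1}=\kappa .
$$
So (\ref{pointwise}) follows from convexity, using the first tangent for $s\le1$ and the second for $s\ge1$. As $\lambda\downarrow1$ we have $b\to1$, hence $\kappa=\eta(1-b/q)\to1$. As $\lambda\to\infty$, (\ref{W}) gives $W_p(\lambda)^p/\lambda\to p^{-1}q^{1-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The relations between $L$ and $\Lambda$ are in Proposition \ref{compare}. We prove first the upper bounds, assuming that $\Lambda<\infty$ and $f\ge0$. With $E=\{M_\mu f>t\}$, inequality (\ref{key}) and $\Lambda\ge1$ yield
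\begin{align*}
t\mu(E)&=\int_E(t-f)_+\,d\mu+\int_E\min\{f,t\}\,d\mu\\
&\le\Lambda\int\big((f-t)_++\min\{f,t\}\big)\,d\mu=\Lambda\|f\|_1 .
\end{align*}

For 2), let $f\in L^p(\mu)$ and $\lambda>\Lambda$. By homogeneity we may take $t=1$. From (\ref{pointwise}) we also get $s^p\ge\eta\lambda(s-1)_+$ for all $s\ge0$, so everywhere on $X$,
$$
f^p+\eta(1-f)_+\one_E\ge\kappa\one_E+\eta\lambda(f-1)_+ .
$$
Since $\int(f-1)_+\,d\mu<\infty$, integrating and using (\ref{key}) we obtain $\kappa\,\mu(E)\le\|f\|_p^p$. Now let $\lambda\downarrow\Lambda$.

For 3), let $0<\|f\|_p<\infty$ and $g:=\max\{f,M_\mu f\}$. Multiply (\ref{key}) by $p(p-1)t^{p-2}$ and integrate in $t$. By Tonelli's theorem,
$$
\int_X\int_{f}^{g}p(p-1)t^{p-2}(t-f)\,dt\,d\mu\le\Lambda\|f\|_p^p .
$$
Hence $g<\infty$ almost everywhere, and
$$
\int_X\big((p-1)g^p-pfg^{p-1}+f^p\big)\,d\mu\le\Lambda\|f\|_p^p .
$$
The integrand is nonnegative, and it is at least $(p-1)g^p/2$ where $g\ge2qf$. Thus $g\in L^p(\mu)$. By H\"older's inequality, $s:=\|g\|_p/\|f\|_p\ge1$ satisfies $(p-1)s^p-ps^{p-1}+1\le\Lambda$. The left hand side increases strictly from $0$ to $\infty$ on $[1,\infty)$, so $s\le S_p(\Lambda)$.

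We turn to the lower bounds. A Dirac delta at any center shows that all three suprema are at least $1$, which settles the case $\Lambda=1$. Let $1<\lambda<\Lambda\le\infty$. Choose a packing $\nu_0$ with $\nu_0(X)>\lambda$, and a point $y$ common to its sets. Put $\theta:=\nu_0\{y\}\le1$. There is an atom $x_i\ne y$, since $\nu_0(X)>1$, and then $\nu_0(B_i)\le1$ forces $\theta<1$. After discarding the pairs centered at $y$, the measure $(\nu_0-\theta\delta_y)/(1-\theta)$ is again a packing, of mass at least $\nu_0(X)$. Scaling it down, we obtain a packing $\nu$, with pairs $(x_i,B_i)$, such that
$$
\nu(X)=\lambda,\qquad\nu\{y\}=0,\qquad y\in\cap_iB_i .
$$
Given $0\le b<1<a$, let
$$
c:=\frac{1-b}{a-1},\qquad\mu:=c\,\delta_y+\nu,\qquad f:=a\one_{\{y\}}+b\one_{X\setminus\{y\}} .
$$
Since $\nu(B_i)\le1$, for every $i$ we have
$$
M_\mu f(x_i)\ge\frac{ca+b\,\nu(B_i)}{c+\nu(B_i)}\ge\frac{ca+b}{c+1}=1,
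$$
so $\mu\{M_\mu f\ge1\}\ge\lambda$. If $b=0$, then $\|f\|_1=a/(a-1)$, and 1) follows by letting $a\to\infty$ and $\lambda\uparrow\Lambda$. The choice $b=0$, $a=2$ gives $\|M_\mu\|_{L^p\to L^{p,\infty}}\ge\lambda^{1/p}/2$, so all three suprema are infinite when $L=\infty$.

Finally, let $\B$ be fine. Then $M_\mu f(y)=a$, so $\mu\{M_\mu f\ge1\}=c+\lambda$. Take $a$ and $b$ from Lemma \ref{tangent}. Integrating the equality in (\ref{pointwise}) we get
$$
\|f\|_p^p+\eta\lambda(1-b)=\kappa(c+\lambda)+\eta\lambda c(a-1),
$$
that is, $\|f\|_p^p=\kappa(c+\lambda)$. Therefore $\|M_\mu\|_{L^p\to L^{p,\infty}}\ge W_p(\lambda)$, and we let $\lambda\uparrow\Lambda$.
\end{proof}

\begin{remark}
The lower bounds use only measures with finite support. So for the centered operator on any metric space, if $N$ is the best weak type $(2,2)$ bound over such measures, then the best weak type $(1,1)$ bound over all measures is exactly $(N+\sqrt{N^2-1})^2$. This is the sharp form of the extrapolation result \cite[Theorem 2.11]{Al} for $p=2$.
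\end{remark}

As usual, the maximal inequality implies a differentiation theorem. No regularity is required of the sets.

\begin{corollary}
Let $\B$ be a Borel basis on a complete separable metric space, with $L(\B)<\infty$. If $\mu$ is a finite Borel measure and $f\in L^1(\mu)$, then for almost every $x$,
$$
\lim_{r\to0}\ \sup_B\ \frac1{\mu(B)}\int_B|f-f(x)|\,d\mu=0,
$$
where the supremum is over all $B$ with $(x,B)\in\B$, $\mu(B)>0$ and $\operatorname{diam}B<r$.
\end{corollary}

\begin{proof}
For every bounded continuous $g$, the limit is at most $M_\mu(f-g)(x)+|f-g|(x)$. Such functions are dense in $L^1(\mu)$, so the result follows from part 1) of Theorem \ref{main}.
\end{proof}

\section{Consequences for $\R^d$}

From now on $M_\mu$ denotes the centered operator. By \cite[Theorem 3.2]{Al}, $L(\R^d,\|\cdot\|)$ is the strict Hadwiger number $H^*(d,\|\cdot\|)$, the largest number of pairwise disjoint translates of the closed unit ball that touch it. Its value is $2^d$ for the $\ell_\infty$ norm, $5$ for every planar norm whose ball is not a parallelogram, and $12$ for the euclidean norm on $\R^3$, cf. \cite[Corollaries 3.4--3.6]{Al} and the references given there. So Theorem \ref{main} yields the following

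\begin{corollary}\label{norms}
For every norm on $\R^d$ and every $1<p<\infty$,
$$
\sup_\mu\|M_\mu\|_{L^p\to L^{p,\infty}}=W_p\big(H^*(d,\|\cdot\|)\big).
$$
When $p=2$, this is $5/4$ for parallelograms, $3/\sqrt5$ for all other planar norms, and $13/(4\sqrt3)$ for euclidean balls in $\R^3$.
\end{corollary}

Unlike the weak type constants, the strong type constants are not determined by $L$. We identify a configuration which forces equality in part 3) of Theorem \ref{main}.

\begin{definition}
The {\em spider with $k$ legs} is obtained from $\{1,\dots,k\}\times[0,1]$ by identifying all the points $(j,0)$. The distance from $(j,s)$ to $(j',s')$ is $|s-s'|$ if $j=j'$, and $s+s'$ otherwise.
\end{definition}

The extremal functions for the uncentered operators in \cite{GrMo} and \cite{CiOs} are powers, and the best ball for a point has that point on its boundary. We place a discrete version of these examples on a lacunary set, where centered balls can cut out the same pieces.

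\begin{theorem}\label{spider}
If $(X,d)$ contains an isometric copy of the spider with $k$ legs, then $\sup_\mu\|M_\mu\|_{L^p\to L^p}\ge S_p(k)$ for every $1<p<\infty$.
\end{theorem}

\begin{proof}
For $1\le j\le k$ and $n\ge0$, let $x_{j,n}:=(j,4^{-n})$. Given $0<\rho<1$ and $0<\sigma<1/p$, set
$$
\mu_\rho:=\sum_{j,n}\rho^n\delta_{x_{j,n}},\qquad f(x_{j,n}):=\rho^{-\sigma n}.
$$
Then $\mu_\rho$ is finite and $f\in L^p(\mu_\rho)$. Fix an integer $m\ge1$, and consider the ball $B(x_{j,n},4^{-n}+4^{-n-m})$. It contains $x_{j,l}$ if and only if $l\ge n$, and for $j'\ne j$, it contains $x_{j',l}$ if and only if $l\ge n+m$. Summing the geometric series,
$$
M_{\mu_\rho}f(x_{j,n})\ge\frac{1-\rho}{1-\rho^{1-\sigma}}\cdot\frac{1+(k-1)\rho^{m(1-\sigma)}}{1+(k-1)\rho^m}\,f(x_{j,n}).
$$
Letting $\sigma\uparrow1/p$, we get
$$
\|M_{\mu_\rho}\|_{L^p\to L^p}\ge\frac{1-\rho}{1-\rho^{1/q}}\cdot\frac{1+(k-1)\rho^{m/q}}{1+(k-1)\rho^m}.
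$$
Write $S=S_p(k)$, let $\rho\uparrow1$, and choose $m=m(\rho)$ so that $\rho^m\to S^{-p}$. Since $k-1=(p-1)S^p-pS^{p-1}$, the right hand side tends to
$$
q\,\frac{S^p+(k-1)S}{S^p+k-1}=q\,\frac{(p-1)S^p(S-1)}{pS^{p-1}(S-1)}=S .
$$
\end{proof}

\begin{corollary}\label{cubes}
On $(\R^d,\|\cdot\|_\infty)$ we have $\sup_\mu\|M_\mu\|_{L^p\to L^p}=S_p(2^d)$, for all $d\ge1$ and $1<p<\infty$. In particular, the best uniform $L^2$ bound is $1+2^{d/2}$.
\end{corollary}

\begin{proof}
The upper bound is part 3) of Theorem \ref{main}, with $L=2^d$. If $v\ne v'$ belong to $\{-1,1\}^d$ and $s,s'\ge0$, then $\|sv-s'v'\|_\infty=s+s'$. So the segments from the origin to the vertices of the unit ball form a spider with $2^d$ legs.
\end{proof}

\begin{remark}
For $k\ge2$, the spider with $k$ legs has $L=k$. Indeed, the unit balls centered at the tips show that $L\ge k$. Conversely, the spider is the union of the $k$ geodesics from any point $y$ to the tips, and each of these holds at most one center of a Besicovitch family whose balls contain $y$. Thus, for no integer $L\ge2$ can $S_p(L)$ be replaced by a smaller number.

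On the other hand, both $\R$ and its subspace $\{-1,0,1\}$ have $L=2$. The best uniform $L^2$ bound on $\R$ is $1+\sqrt2$. In the subspace only three balls are not singletons, so Jensen's inequality gives $\|M_\mu f\|_2^2\le4\|f\|_2^2$ for every $\mu$.
\end{remark}

\begin{question}
What is $\sup_\mu\|M_\mu\|_{L^p\to L^p}$ for euclidean balls when $d\ge2$? It lies between $W_p(L)$ and $S_p(L)$, but Theorem \ref{spider} does not settle the matter, since euclidean spaces contain no spider with three legs.
\end{question}

\section{Boundedness without uniformity}

When $L(X,d)=\infty$, Theorem \ref{main} provides measures whose maximal operators have arbitrarily large norms. It does not follow that any one of these operators is unbounded.

\begin{example}
Let $X=\{0,e_1,e_2,\dots\}\subset\ell_2$. The balls $B(e_n,1)$ show that $L(X,d)=\infty$. Every locally finite measure on $X$ is finite, and the only balls are the singletons, the sets $\{0,e_n\}$, and $X$. So for $\mu\neq0$ we have $M_\mu f\le|f|+\|f\|_1/c$, where $c=\mu\{0\}$ if this is positive, and $c=\mu(X)$ otherwise. Hence each $M_\mu$ is bounded on $L^p(\mu)$, for all $p\ge1$.
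\end{example}

This cannot happen if balls are totally bounded, as they are in proper spaces and in geometrically doubling spaces.

\begin{theorem}\label{single}
Let $(X,d)$ be a metric space whose balls are totally bounded. Then $L(X,d)<\infty$ if and only if for each locally finite Borel measure $\mu$ there is a $p\in[1,\infty)$ such that $M_\mu$ is of weak type $(p,p)$.
\end{theorem}

\begin{proof}
One direction is contained in Theorem \ref{main}. For the other, let $L(X,d)=\infty$. It suffices to find a locally finite $\mu$ and sets $A_n$, with $0<\mu(A_n)<\infty$, such that
\begin{equation}\label{bad}
\mu\{M_\mu\one_{A_n}\ge1/3\}\ge n\,\mu(A_n)\qquad\mbox{for all }n\ge1 .
\end{equation}
Call a finite set $Z\subset X\setminus\{y\}$ a {\em $y$-star} if
$$
d(x,x')>\max\{d(x,y),d(x',y)\}
$$
for all distinct $x,x'\in Z$. By its {\em balls} we mean $B(x,d(x,y))$, $x\in Z$; they form a Besicovitch family. Conversely, if a finite Besicovitch family has at least two balls and they all contain $y$, then its centers form a $y$-star. So there are stars of arbitrarily large cardinality. We build $\mu$ in two cases, and then check that one of them must occur.

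{\em Case 1: there is a set $Y\subset X$ such that for every $n$ and every finite $F\subset Y$, some $y\in Y$ has a $y$-star with $n$ points, contained in $Y$, whose balls miss $F$.} Choose inductively $y_n\in Y$ and a $y_n$-star $Z_n\subset Y$ with $n$ points, whose balls miss $\{y_k\}\cup Z_k$ for all $k<n$. In particular, the sets $\{y_n\}\cup Z_n$ are disjoint. Give mass $c_n$ to each point of $\{y_n\}\cup Z_n$, where the numbers $c_n>0$ decrease so fast that $\sum_{k>n}(k+1)c_k\le c_n$. The resulting measure is finite. Each ball of $Z_n$ contains $y_n$ and has measure at most $3c_n$, so (\ref{bad}) holds with $A_n=\{y_n\}$.

{\em Case 2: there is a point $y$ such that for every $r>0$, the set $X\setminus B(y,r)$ contains arbitrarily large $y$-stars.} Give mass $1$ to $y$. Suppose that $y$-stars $Z_1,\dots,Z_{n-1}$ and their masses have been chosen, and let $F_n:=\{y\}\cup Z_1\cup\dots\cup Z_{n-1}$. Take $r\ge n$ so that $B(y,r)$ contains all the balls of these stars. From a sufficiently large $y$-star outside $B(y,r)$, select a subset $Z_n$ of $n$ points whose balls all have the same intersection $A_n$ with $F_n$. Note that $y\in A_n$. Give mass $\mu(A_n)$ to each point of $Z_n$. The measure so obtained is locally finite, and each ball of $Z_n$ has measure $2\mu(A_n)$, so (\ref{bad}) holds.

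Suppose now that Case 2 fails, and that Case 1 fails for $Y=X$. Then there are a finite set $F$ and an $n_0$ such that in every star, fewer than $n_0$ balls miss $F$. By the pigeonhole principle, some $y\in F$ is a common point of arbitrarily large Besicovitch families, so there are arbitrarily large $y$-stars. Since Case 2 fails, there is an $r$ such that the number of points of a $y$-star outside $B(y,r)$ is bounded independently of the star. For fixed $\varepsilon>0$, the same is true of the number of points in $B(y,r)\setminus B(y,\varepsilon)$, because they are $\varepsilon$-separated and $B(y,r)$ is totally bounded. Hence every $B(y,\varepsilon)$ contains arbitrarily large $y$-stars, and in particular $y$ is not isolated.

Let $Z\subset B(y,\varepsilon)$ be a $y$-star. The defining inequalities are strict, so $Z$ is also a $y'$-star for some $y'\in B(y,\varepsilon)\setminus\{y\}$, and as such its balls lie in $B(y,3\varepsilon)$. For small $\varepsilon$ they miss any given finite subset of $X\setminus\{y\}$. Thus Case 1 holds with $Y=X\setminus\{y\}$.
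\end{proof}

\end{document}
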